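\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ee}{\varepsilon}
\newcommand{\cut}{\mathcal C}
\newcommand{\round}{\mathcal R}
\newcommand{\ttt}[1]{\texttt{#1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{How to Cut Corners in Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a pocket is milled with a rough tool, the convex corners of the toolpath must be rounded.
Abrahamsen and Thorup modelled this as the problem of finding the maximum subset of bounded convex curvature of a region bounded by $n$ line segments and circular arcs.
They solved it in $O(n^2)$ time, and in $O(n\log n)$ time if the region has no holes, and asked whether the quadratic bound can be improved.
We give a deterministic algorithm that takes $O(n\log n)$ time and $O(n)$ space for any number of holes.
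We prove a matching $\Omega(n\log n)$ lower bound for algebraic computation trees.
The main ingredient is a convex-hull-like data structure that supports splitting and concatenation in logarithmic amortized time, using the fact that the region only shrinks.
We also show that a compact set need not have a maximum subset of bounded convex curvature, which answers their second question.
\end{abstract}

\section{Introduction}

The load on a milling tool rises in a sharp convex turn, so such turns must be removed from a toolpath, preferably at the loss of as little area as possible.
Abrahamsen and Thorup~\cite{AT} turned this into the following geometric problem.

A set $Q\subseteq\RR^2$ has \emph{bounded convex curvature} if every $x\in\partial Q$ lies on the boundary of a unit disk whose points sufficiently close to $x$ all belong to $Q$.
Convex corners and convex arcs of radius below $1$ are thus forbidden, while concave features are unrestricted.
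The input is a \emph{curvilinear region} $P$, that is, a compact connected region bounded by $n$ line segments and circular arcs, possibly with holes.
It is proved in~\cite{AT} that $P$ has a subset $\round(P)$ of bounded convex curvature that contains all others, and that $\round(P)$ can be computed in $O(n^2)$ time and $O(n)$ space.
For simply-connected $P$ the time is $O(n\log n)$.
Improving the bound for regions with holes was left as an open problem, and we know of no later progress on it.

We determine the complexity of the problem.
We compute $\round(P)$ in $O(n\log n)$ time and $O(n)$ space for every curvilinear region (Theorem~\ref{thm:main}), and we show that $\Omega(n\log n)$ time is necessary, even if $P$ is a triangle with triangular holes (Theorem~\ref{thm:lower}).

\subsection{Approaches based on ray shooting}

The algorithm of~\cite{AT} makes $O(n)$ cuts along unit circular arcs.
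We use its cut rules and its bound on the number of cuts without change.
The expensive part is to find the first point where a cut meets the boundary.
Without holes, this is done in~\cite{AT} by combining the circular ray shooting structure of Cheng, Cheong, Everett, and van Oostrum~\cite{CCEO} with orthogonal range searching.
Both parts rely on simple connectivity.

Ishaque, Speckmann, and T\'oth~\cite{IST} showed that $O(n)$ straight rays can be shot among polygonal obstacles in $O(n\log^2 n)$ time if each ray becomes an obstacle itself.
Barba, Beingessner, Bose, and Smid~\cite{BBBS} used this to merge overlapping convex hulls of disjoint obstacles until all hulls are disjoint, in $O(n\log^2 n)$ time; see also~\cite{DHH}.
That problem is a straight-line analogue of ours.
We exploit more than the permanence of the cuts: everything on the outer side of a cut is removed.

\subsection{Comparison with dynamic convex hulls}

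We store the sequence of trapezoids that each cut passes in a fixed vertical decomposition of the input.
A later cut can skip a whole sequence if it stays above the bottom sides of its trapezoids.
This is a convex hull query, with unit arcs in place of lines.

The sequences are split and concatenated.
The hull trees of Overmars and van Leeuwen~\cite{OvL} support these operations in $O(\log^2 n)$ time.
When points are only deleted, Chazelle~\cite{Cha} and Hershberger and Suri~\cite{HS} obtain $O(\log n)$ amortized time, because a point that has appeared on the hull of a node stays there.
We take both the tree of hulls and this charging idea from them.
Our contribution is to make the charging survive concatenations and to make it pay for queries as well.
The reason this is possible is that later cuts are always lower than earlier ones.

\subsection{Outline of the paper}

Section~\ref{sec:found} states what we need from~\cite{AT} and derives some properties of cuts.
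Section~\ref{sec:ds} describes the data structure, and Section~\ref{sec:impl} uses it to implement the cuts.
Section~\ref{sec:lower} gives the lower bound.
Section~\ref{sec:concl} contains the compact set that has no maximum subset.

\section{Mathematical foundation}\label{sec:found}

\subsection{General notation and conventions}

We write $P_1$ for the input and $P$ for the region that remains at a given time.
As in~\cite{AT}, the boundary $\partial P$ is stored as cycles of \emph{arcs} (segments or circular arcs) that meet only at their endpoints.
A vertex is \emph{convex} or \emph{tangential} if its interior angle is less than $\pi$ or equal to $\pi$, respectively.
We divide the circular arcs at their points of vertical tangency, and we call the pieces, as well as the segments, \emph{edges}.
A non-vertical edge is a \emph{ceiling} if the region lies below it, and a \emph{floor} otherwise.
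We identify such an edge with the function of which it is the graph.
The \emph{range} of a set is its projection to the $x$-axis.

A \emph{fiber} is a maximal vertical segment in $P_1$.
The fibers through the endpoints of the edges divide $P_1$ into $O(n)$ \emph{trapezoids}.
The \emph{walls} of a trapezoid are the two ends of its range, and its \emph{base} is its lower side, endpoints included.
This decomposition never changes.
We build it, with a point location structure of size $O(n)$ and query time $O(\log n)$, in $O(n\log n)$ time~\cite{ST}.
That method only compares a query with $x$-monotone edges.
It therefore applies to circular edges, and to queries such as ``just to the right of $x$ along this arc.''

We use the real RAM with square roots.
Section~\ref{sec:ds} only evaluates a fixed finite set of semialgebraic predicates, each on $O(1)$ numbers.
By quantifier elimination~\cite{Tar}, each evaluation takes constant time.

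\subsection{The cutting algorithm}

The following summarizes Section~3 and the procedure \ttt{PerformCut} of~\cite{AT}.

\begin{theorem}[\cite{AT}]\label{thm:AT}
There is an algorithm that starts with $P=P_1$, ends with $P=\round(P_1)$, and has the following properties.
\begin{enumerate}
\item[(a)] Each iteration picks a \emph{problematic object}: a convex vertex, a convex arc of radius less than $1$, or an arc marked \emph{active}.
The choice is free, except that an active arc has priority in its connected component.
The algorithm stops when no such object exists.
\item[(b)] The iteration removes a set $V$ from $P$, determined in constant time from the object and its neighbours.
Either $V$ is the whole component $K$ of the object, or $V$ is a specified connected component of $K\setminus\cut$, where $\cut$ is a unit circular arc of angle at most $\pi$.
\item[(c)] The new parts of the boundary are subarcs of $\cut$, the \emph{new cut arcs}.
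They have $V$ on their outer side and the remaining region on their inner side.
They are found by one walk around the outer boundary of $V$, which takes constant time per arc plus one call to $\ttt{TraverseC}$ per new cut arc.
This call follows $\cut$ from a point of $\partial P$ through the interior of $P$ and returns the next point on $\partial P$.
\item[(d)] A new cut arc becomes active if and only if it has a convex endpoint and is the only new cut arc of its component.
\item[(e)] There are $O(n)$ iterations and $O(n)$ new cut arcs in total.
\end{enumerate}
\end{theorem}

\subsection{Basic properties of cuts}

\begin{lemma}\label{lem:basic}
The following hold throughout the algorithm.
\begin{enumerate}
\item[(i)] In the interior of $P_1$, all arcs of $P$ are convex unit arcs and all vertices are convex or tangential.
\item[(ii)] With finitely many exceptions, each fiber meets $P$ in one segment or not at all.
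\item[(iii)] The relative interiors of all new cut arcs are pairwise disjoint and lie in the interior of $P_1$.
If two ceilings on such arcs pass through the same trapezoid over a common interval, the later one is lower there.
\item[(iv)] The removed sets $V$ have $O(n)$ edges in total.
\end{enumerate}
\end{lemma}

\begin{proof}
A new vertex lies on the old boundary, and the angle at that point can only shrink. With (c), this gives (i).

Suppose that a cut splits the part of a generic fiber in $P$.
The top of the lower piece and the bottom of the upper piece then lie on new cut arcs.
By (c), the former is on the upper half of the circle of $\cut$ and the latter is on the lower half.
This is absurd, and (ii) follows.

A new cut arc runs through the interior of the current $P$, which contains no point of an earlier one.
Moreover, by (ii), nothing above a ceiling in its fiber belongs to $P$. This proves (iii).

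Finally, each new cut arc adds $O(1)$ edges to the boundary, counting those that it splits.
Every edge of $V$ lies on a new cut arc or disappears, so (iv) follows from (e).
\end{proof}

\subsection{Profiles}

It is convenient to replace semicircles by curves that are defined everywhere.
Choose $\ee\in(0,1/2]$ smaller than the distance between any two distinct walls.
Let $s(x)=\sqrt{1-x^2}$ for $|x|\le 1-\ee$, and extend $s$ to a continuously differentiable function on $\RR$ with $s''=-1$ outside this interval.
Then $s$ is strictly concave and $s'$ takes all real values.
A \emph{profile} with \emph{parameter} $t$ is a function $x\mapsto y+s(x+t)$.
For a nonempty compact set $A$, let $\beta^t_A$ be the lowest profile with parameter $t$ that has $A$ on or below it.

\begin{lemma}\label{lem:prof}
\begin{enumerate}
\item[(i)] If the profiles $\beta,\beta'$ have parameters $t<t'$, then $\beta-\beta'$ is strictly increasing.
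\item[(ii)] If $A$ lies in the half-plane $x\le m$, then $\beta_A^t(m)$ is continuous and non-increasing in $t$.
If it has the same value at $t<t'$, then $\beta_A^{t'}$ touches $A$ only on the line $x=m$.
The mirror statements, with the order of parameters reversed, hold if $A$ lies in $x\ge m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $s'$ is strictly decreasing.
For (ii), we have $\beta_A^t(m)=\max_{(x,y)\in A}\bigl(y+s(m+t)-s(x+t)\bigr)$.
Each term is strictly decreasing in $t$ if $x<m$, and constant if $x=m$.
\end{proof}

\section{Data structure}\label{sec:ds}

\subsection{Preliminaries}

A \emph{roof} is a profile restricted to a closed interval, with relative interior in the interior of $P_1$.
A roof \emph{crosses} a trapezoid if it passes through it and extends strictly beyond both walls.
It is then strictly above the entire base.
A \emph{list} is a sequence of consecutive trapezoids crossed by one roof, called the roof of the list.
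We maintain disjoint lists, initially none.
A \emph{block} is a list or a trapezoid that is in no list.
A trapezoid \emph{reaches} a profile $c$ if its base has a point on or above $c$.

Roofs are revealed one at a time, and we support these operations.
\begin{itemize}
\item $\ttt{Find}$ returns the list containing a given trapezoid, or the trapezoid of a given list at a given $x$-coordinate.
\item $\ttt{Split}$ splits a list at a wall, and $\ttt{Remove}$ takes a trapezoid out of its list by splitting on both sides of it.
\item $\ttt{Build}$ reveals the next roof $r$. It receives $k$ blocks that together form the sequence of trapezoids crossed by $r$, and turns them into one list with roof $r$. It counts as $k$ operations.
\item $\ttt{Test}(\Lambda,c)$ returns a trapezoid of the list $\Lambda$ that reaches the profile $c$, or reports that there is none.
\end{itemize}
The user must keep two promises.
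\begin{enumerate}
\item[(R1)] The roofs have pairwise disjoint relative interiors.
Where two roofs pass through the same trapezoid over a common interval, the later one is lower.
\item[(R2)] Every roof revealed after a call $\ttt{Test}(\Lambda,c)$ is on or below $c$ wherever it passes through a trapezoid of $\Lambda$.
\end{enumerate}

For the analysis we fix the whole sequence of roofs, which the data structure does not know.
A roof is \emph{pending} until its $\ttt{Build}$ has been completed.

\begin{lemma}\label{lem:order}
Let $p$ belong to a list with roof $r_0$.
If a pending roof $r$ runs inside or below $p$ over some interval, then $r\le r_0$ wherever both are defined.
\end{lemma}

\begin{proof}
If $r\ne r_0$, then $r$ is the later roof.
It is lower over that interval by (R1), and the two roofs do not cross.
\end{proof}

We keep each list in an ordinary balanced tree, which supports $\ttt{Find}$, splitting, and concatenation in $O(\log n)$ time.
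The rest of this section describes an additional structure for $\ttt{Test}$.

\subsection{Winners and chains}

Pad the set of all walls with dummy values so that it has $2^d+1$ elements, where $d=O(\log n)$, and so that the first and last are dummies.
Build a complete binary tree over the $2^d$ intervals between them.
Each node $v$ has a closed vertical \emph{slab}, which its children divide at the \emph{middle} $m_v$.
Each wall is the middle of exactly one node.
In a child of $v$, \emph{inward} means towards $m_v$ and \emph{outward} means away from it.

A trapezoid $p$ \emph{overlaps} $v$ if their ranges share an interval, and then $p_v$ is the part of its base in the slab.
We write $\Lambda_v$ for the union of the sets $p_v$ over a list $\Lambda$, and $r_v$ for the union over the trapezoids crossed by a roof $r$.

Fix a list $\Lambda$.
A node is \emph{full} if its range is contained in that of $\Lambda$, \emph{empty} if no trapezoid of $\Lambda$ overlaps it, and \emph{partial} otherwise.
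The partial nodes form two paths from the root.
A node is \emph{internal} if its open slab contains a wall of a trapezoid of $\Lambda$.
The other children of internal nodes are \emph{leaves}.
A leaf is empty or covered by a single trapezoid.

The \emph{winner} of a nonempty node $v$ at $t$ is the leftmost $p\in\Lambda$ for which $\beta^t_{p_v}$ is highest.
By Lemma~\ref{lem:prof}(ii), the winner moves to the right as $t$ increases.
Each winner wins on an interval that is open at its left end and closed at its right end, if finite.
The common endpoint of the intervals of two consecutive winners is determined by these two trapezoids.
Note that $\Lambda_v$ has a point on or above a profile $c$ if and only if the winner at the parameter of $c$ has one in the slab.

Each internal node and each leaf $v$ has a \emph{chain} $M_v$, which is a subsequence of $\Lambda$.
The chain of a leaf consists of its trapezoid, if any.
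Each child $u$ of an internal node $v$ has a \emph{kept part} $M^*_u$.
This is a possibly empty prefix of $M_u$ for the left child and a possibly empty suffix for the right child.
Its most inward element is the \emph{finger} of $u$.
The chain $M_v$ is the union of the two kept parts.

In a full node, the chain will consist of the winners.
In a partial node, it will remember trapezoids that are certain to be winners whenever the node becomes full.
We now make this precise.

\subsection{Witnesses}

Let $u$ be a child of $v$, let $u'$ be its sibling, and let $m=m_v$.
If $u$ is the left child, a profile \emph{clears} a set that lies on or below it.
If $u$ is the right child, we require the set to lie strictly below.
A roof \emph{undercuts} $p$ in $u$ if its range contains $m$ and it runs inside or below $p$ over some interval in the range of $u$.

Let $p\in\Lambda$.
If $p$ covers a leaf, every number $t$ is a \emph{witness for $p$ in} that leaf.
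A witness $t$ for $p$ in $u$ is a \emph{witness from $u$} if $\beta=\beta^t_{p_u}$ satisfies both of the following.
\begin{enumerate}
\item[(W1)] $\beta$ clears $\Lambda_{u'}$.
\item[(W2)] For every pending roof $r$ that undercuts $p$ in $u$, either $\beta$ clears $r_{u'}$ or $r(m)\le\beta(m)$.
\end{enumerate}
A witness for $p$ in an internal node is a witness from one of its children.

\begin{lemma}\label{lem:wit}
\begin{enumerate}
\item[(a)] If $t$ is a witness for $p$ in $v$, then $p$ wins $v$ at $t$.
Witnesses are preserved when the list of $p$ is split, or concatenated with another during a $\ttt{Build}$.
\item[(b)] If $v$ is full and $p$ wins $v$ at $t$, then $t$ is a witness for $p$ in $v$.
For internal $v$ with children $u_1,u_2$, it is a witness from $u_1$ if $\beta^t_{\Lambda_{u_1}}\ge\beta^t_{\Lambda_{u_2}}$, and from $u_2$ otherwise.
\item[(c)] A trapezoid of $\Lambda$ that overlaps $u$ and extends to its outward side has a witness from $u$.
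\item[(d)] Suppose that $p$ has a witness from $u$, and that $p'\in\Lambda$ lies outward of $p$.
Then every witness for $p'$ in $u$ is a witness from $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue for a left child $u$. The right child is symmetric, and the strict inequalities there are preserved by each argument.

(a) The first claim follows from (W1) by induction.
A split only weakens (W1), and the set of pending roofs only shrinks.
Consider a concatenation under the pending roof $r$, and suppose that the new list overlaps $u'$.
Then $r$ undercuts $p$, and $\Lambda_{u'}\subseteq r_{u'}$.
By (W2), it remains to consider the case $r(m)\le\beta(m)$.
As $r$ crosses $p$, it is strictly above the point where $\beta$ touches $p_u$.
Lemma~\ref{lem:prof}(i) then gives $r\le\beta$ to the right of $m$.
Since $r_{u'}$ is strictly below $r$, condition (W1) holds for the new list.

(b) By induction, $t$ is a witness in the stated child $u$, and (W1) holds by the choice of $u$.
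A pending roof $r$ that undercuts $p$ is on or below the roof of $\Lambda$ by Lemma~\ref{lem:order}.
Since $u'$ is full, $r_{u'}$ is pointwise on or below $\Lambda_{u'}$, so it is cleared.

(c) As $t\to-\infty$, the profile $\beta^t_{p_u}$ tends to $+\infty$ uniformly on the range of $u'$.
By induction, all sufficiently small $t$ are therefore witnesses.

(d) Let $t$ and $t'$ be the witnesses for $p$ and $p'$, with profiles $\beta$ and $\beta'$.
By (a), these profiles are $\beta^t_{\Lambda_u}$ and $\beta^{t'}_{\Lambda_u}$, and $t'<t$.
Lemma~\ref{lem:prof} gives $\beta'\ge\beta$ on $[m,\infty)$.
A pending roof that undercuts $p'$ is on or below the roof of $\Lambda$, and its range contains that of $p_u$, so it also undercuts $p$.
Hence $\beta'$ inherits (W1) and (W2) from $\beta$.
\end{proof}

We maintain three invariants.
\begin{enumerate}
\item[(I1)] Every element of $M_u^*$ has a witness from $u$.
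\item[(I2)] The trapezoid in Lemma~\ref{lem:wit}(c), if it exists, belongs to $M^*_u$. In particular, every full child has a finger.
\item[(I3)] If $v$ is full, then $M_v$ consists of all winners of $v$.
If both children of $v$ are also internal, their fingers are the trapezoids $p^*,q^*$ defined in Section~\ref{sec:update}.
\end{enumerate}
By Lemma~\ref{lem:wit}(d), if a chain $M_u$ gains elements outward of its finger, they can join $M_u^*$ without violating (I1).
So a kept part is specified by its finger alone.

\subsection{Splitting and concatenating}\label{sec:update}

Each trapezoid has a predecessor pointer and a successor pointer.
Each internal node stores the fingers of its children and the two ends of its chain.
To \emph{close} a node, we link the two fingers to each other if they exist and are distinct, save the two overwritten pointers in the node, and compute the ends of its chain.
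To \emph{open} the node, we restore the saved pointers.
Both take constant time.

All nodes are closed between operations.
An operation opens nodes from the top down and closes them from the bottom up.
When the parent of a closed node $u$ is open, $M_u$ is thus available as a doubly linked list.
A trapezoid that overlaps both children causes no conflict, since it uses its predecessor pointer in one and its successor pointer in the other.

\paragraph{Singletons.}
A list of one trapezoid has $O(d)$ nodes, and its full nodes are leaves.
We keep only what (I2) demands, which is allowed by Lemma~\ref{lem:wit}(c).

\paragraph{Splitting.}
To split at a wall $b$, we open the path to the node with middle $b$ and make one copy of the path for each half.
Each subtree off the path goes to its half.
We intersect every kept part with each half.
If the old finger is not in a half, then the intersection is either empty or the entire chain of that half.
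So the new fingers are found in constant time per node while closing.
The path nodes are now partial, and the invariants hold by Lemma~\ref{lem:wit}(a).

\paragraph{Concatenating.}
A $\ttt{Build}$ makes singletons of its unlisted trapezoids and concatenates the lists one by one under the new roof.
To concatenate at a wall $b$, we open the path to $b$ in both lists and superimpose the two trees.
Working from the bottom up, we give each child the more inward of its at most two fingers.
This preserves (I1) by Lemma~\ref{lem:wit}(a,d).
Before closing a full node $v$, we establish (I3) as follows.

Let $u_1,u_2$ be the children of $v$, which satisfy (I3), and put
\[
A(t)=\beta^t_{\Lambda_{u_1}}(m_v),\qquad B(t)=\beta^t_{\Lambda_{u_2}}(m_v),\qquad t^*=\max\{t: A(t)\ge B(t)\}.
\]
The maximum exists because $A$ is non-increasing, $B$ is non-decreasing, $A(t)\to\infty$ as $t\to-\infty$, and $B(t)\to\infty$ as $t\to\infty$.
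The winners of $v$ are those of $u_1$ for $t\le t^*$ and those of $u_2$ for $t>t^*$.
Let $p^*$ win $u_1$ at $t^*$, and let $q^*$ win $u_2$ just to the right of $t^*$.
We must move the fingers to $p^*$ and $q^*$.

Let the current fingers $p$ and $q$ win their children on $(a_0,a]$ and $(b_0,b_1]$, where endpoints may be infinite.
By (I1), we have $a_0<t^*<b_1$.
So $p$ must move inward if and only if $a<t^*$, and $q$ must move inward if and only if $b_0>t^*$.
The next move is determined by $p$, $q$, and their neighbours:
\begin{itemize}
\item Suppose $a\ge b_0$.
Then $a<t^*$ if and only if $a<b_1$ and $A\ge B$ just to the right of $a$.
There $A$ is given by the successor of $p$, and $B$ by $q$.
Likewise, $b_0>t^*$ if and only if $b_0>a_0$ and $A(b_0)<B(b_0)$, and these values are given by $p$ and $q$.
\item Suppose $a<b_0$.
If $A(t)\ge B(b_0)$ for $t$ just to the right of $a$, then $a<t^*$.
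Otherwise $A(b_0)<B(b_0)$, so $b_0>t^*$.
\end{itemize}
In constant time we thus move a finger one position inward or learn that we are done.
Each move preserves (I1) by Lemma~\ref{lem:wit}(b).

\subsection{Testing a list}

Consider $\ttt{Test}(\Lambda,c)$, and let $t_c$ be the parameter of $c$.

A single full node can be tested in $O(d)$ time by a \emph{descent}.
If a child is a leaf, we test its trapezoid directly and continue in the other child.
If both children are internal, we go left when $t_c\le t^*$ and right otherwise.
This is decided by comparing the profiles with parameter $t_c$ over $p^*_{u_1}$ and $q^*_{u_2}$.
Indeed, their difference is non-increasing in the parameter, nonnegative at $t^*$, and negative just after $t^*$.

We cannot afford a descent in every full child of a partial node.
We therefore use the following recursive procedure on the partial nodes, starting at the root.
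It opens the nodes that it visits, and it closes them and returns as soon as it finds a trapezoid that reaches $c$.

If no child of $v$ is full, we recurse on its partial children.
Otherwise, one child $u$ is full and its sibling $u'$ is partial or empty.
Let $m=m_v$, and let $p$ be the finger of $u$.
By looking at the outward neighbour of $p$ in $M_u$, we distinguish two cases.
\begin{enumerate}
\item[1.] [The winner of $u$ at $t_c$ lies outward of $p$.]
We make a descent in $u$ and ignore $u'$.
\item[2.] [Otherwise.]
We recurse on $u'$ if it is partial, and we directly test the most inward trapezoid $w$ of $u$.
Then we \emph{scan} $M_u$.
Let $p^+$ be the inward neighbour of the current finger $p$, and let $\theta$ be the common endpoint of their winning intervals in $u$.
While $p$ does not win $u$ at $t_c$ and $\beta^\theta_{\Lambda_u}(m)>c(m)$, we move the finger to $p^+$.
When the scan stops, we directly test $p$ and, if it exists, $p^+$.
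\end{enumerate}

\begin{lemma}\label{lem:test}
The procedure is correct, preserves the invariants, and takes $O(d)$ time plus constant time per finger move.
\end{lemma}

\begin{proof}
We again take $u$ to be the left child.

In case 1, the finger has a witness $t>t_c$.
By (W1) and Lemma~\ref{lem:prof}(ii), the profile $\beta^{t_c}_{\Lambda_u}$ has $\Lambda_{u'}$ on or below it.
So if $\Lambda_u$ is strictly below $c$, then so is $\Lambda_{u'}$.

In case 2, the scan starts only when $\Lambda_{u'}$ and the base of $w$ are known to be strictly below $c$.
Consider a move.
By continuity, there is a $t$ between $\theta$ and $t_c$, inclusive, at which $p^+$ wins $u$ and $\beta=\beta^t_{\Lambda_u}$ satisfies $\beta(m)>c(m)$.
By Lemma~\ref{lem:wit}(b), $t$ is a witness for $p^+$ in $u$.
By Lemma~\ref{lem:prof}(i), we have $\beta>c$ on the range of $u'$, which gives (W1).
Let $r$ be a pending roof that undercuts $p^+$.
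By Lemma~\ref{lem:order}, just to the left of $m$ it runs either inside $w$, where $r\le c$ by (R2), or below the base of $w$.
Thus $r(m)\le c(m)<\beta(m)$, which gives (W2).
So (I1) is preserved.
No full node changes, so (I3) is preserved as well.

Now suppose that the scan has stopped and that the winner $z$ of $u$ at $t_c$ has a point on or above $c$ in the slab, but $z\notin\{p,p^+\}$.
Then $\theta<t_c$ and
\[
\beta^{\theta}_{\Lambda_u}(m)\le c(m)\le\beta^{t_c}_{\Lambda_u}(m).
\]
By Lemma~\ref{lem:prof}(ii), $\beta^{t_c}_{\Lambda_u}$ touches $\Lambda_u$ only at $x=m$.
Hence $z=w$, a contradiction.

Finally, there are $O(d)$ partial nodes, and case 1 occurs at most once on each of their two paths.
\end{proof}

\subsection{Bounds on time and space}

Storing all internal nodes could take $\Theta(n\log n)$ space, so we omit most of them.
An internal node $v$ is \emph{idle} if $m_v$ is not a wall of the list, one child is a leaf, and $M_v=M_u$ for the other child $u$.

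\begin{lemma}\label{lem:idle}
A list of $k$ trapezoids has $O(k)$ internal nodes that are not idle.
\end{lemma}

\begin{proof}
There are $k+1$ nodes whose middle is a wall of the list.
They include all internal nodes with no internal child, so at most $k$ nodes have two internal children.

Consider any other non-idle node $v$, with internal child $u$.
If a trapezoid covers the leaf child, it extends into $u$ and belongs to $M_u$ by (I2).
So $M_v\subsetneq M_u$, and we charge $v$ to some $p\in M_u\setminus M_v$.
By (I2), the range of $p$ lies in the interior of that of $v$.
Any two nodes charged to $p$ therefore lie on one root path.
But $p$ is absent from the chains of $v$ and all its ancestors, so it is charged only once.
\end{proof}

We store only the non-idle nodes, with pointers that skip the paths of idle nodes.
When an operation walks down such a path, it recreates each node $v$ in constant time from the next stored node.
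The chain of $v$ is the stored chain, and the trapezoid $z$ covering the leaf child, if any, is an end of that chain.
We keep $z$ in the leaf child and keep $M_u\setminus\{z\}$ in the other child $u$.
This respects the invariants, and the only thing it may forget is that $z\in M_u^*$.
Idle nodes are dropped again when they are closed.

\begin{theorem}\label{thm:ds}
Under (R1) and (R2), any $k$ operations take $O((n+k)\log n)$ time and $O(n)$ space.
\end{theorem}

\begin{proof}
The space bound follows from Lemma~\ref{lem:idle}.
Each operation takes $O(d)$ time plus constant time per finger move in a concatenation or scan.

Consider the pairs $(p,u)$ with $p\in M^*_u$ in the list of $p$.
Each finger move creates such a pair.
A trapezoid $p$ is in at most $4d$ pairs, because the parent of $u$ contains a wall of $p$ in its open slab.
Splitting and concatenating preserve all pairs.
Pairs are lost only when a trapezoid is removed or an idle node is recreated, so each operation loses $O(d)$ of them.
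At most $k$ singletons are made, so $O(kd)$ pairs exist at the end.
Hence there are $O(kd)$ moves.
\end{proof}

\section{Implementation}\label{sec:impl}

We now implement the algorithm of Theorem~\ref{thm:AT}.
We describe how ceilings and upper semicircles are handled.
A second copy of all structures, with the $y$-axis reversed, handles floors and lower semicircles.

\subsection{Finding the current ceiling}

The \emph{core} of a ceiling on a new cut arc is its part within horizontal distance $1-\ee$ of the center of the circle.
The cores are our roofs.
They satisfy (R1) by Lemma~\ref{lem:basic}(iii).

A \emph{carrier} is an edge of $P_1$, or an edge of a new cut arc as it was when created.
Each carrier has a search tree of the current edges that it contains, and each endpoint of an edge of $P_1$ points to its place on $\partial P$ while it survives.
For each trapezoid and each $x$ in its range, we record the carrier of the most recent ceiling through that fiber.
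For a trapezoid in a list, this will be the carrier of the roof of the list.
For any other trapezoid, we store it as a piecewise constant function in a search tree.
That tree initially holds the upper side of the trapezoid.
It is reset to the carrier of the roof whenever the trapezoid is removed from a list.

If a generic fiber meets $P$, the top of the intersection lies on the recorded carrier, by Lemma~\ref{lem:basic}(ii).
We can therefore find the current ceiling and floor of such a fiber in $O(\log n)$ time.
We call this a \emph{lookup}.

\subsection{Tracing a cut}

We postpone all changes to $\partial P$ and to the recorded carriers until the walk around $V$ is complete.
A call to $\ttt{TraverseC}$ proceeds in \emph{steps}.
By symmetry, suppose that $\cut$ follows the upper semicircle $c$ to the right from the coordinate $x_0$, and that it is in the interior of $P$ just after $x_0$.
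One step is as follows.
\begin{enumerate}
\item Locate the trapezoid $\tau$ containing $c$ just after $x_0$, and look up the ceiling $e$ above it.
Let $x^*$ be the first coordinate after $x_0$ where $e$ ends, $e$ meets $c$, or $\cut$ ends or leaves the upper semicircle.
Let $I$ be the set of $x\in[x_0,x^*)$ within distance $1-\ee$ of the $x$-coordinate of the center.
On $I$, the semicircle agrees with a profile, which we also call $c$.
\item If $\tau$ is in a list and its range is not contained in $I$, remove $\tau$.
If $\tau$ is still in a list, split off the longest sublist $\Lambda$ that starts with $\tau$ and has its range in $I$.
While $\Lambda$ is nonempty and $\ttt{Test}(\Lambda,c)$ returns a trapezoid $z$, remove $z$ and replace $\Lambda$ by its part before $z$.
\item If $\tau$ is still in a list, let $x_1$ be the right end of $\Lambda$.
Otherwise, let $x_1$ be the first coordinate after $x_0$ that equals $x^*$, is a wall of $\tau$, or is one where the base of $\tau$ meets $c$.
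\item Look up the floor below $e$ just before $x_1$.
If it is above $c$ there, walk to the left along $\partial P$ until $c$ is met, and return that point.
\item If $(x_1,c(x_1))\in\partial P$, return this point. Otherwise start a new step there.
\end{enumerate}

\begin{lemma}\label{lem:step}
In each step, the part of $e$ over $(x_0,x^*)$ lies on $\partial V$, and the calls to $\ttt{Test}$ satisfy (R2).
The procedure returns the first point of $\partial P$ on $\cut$.
\end{lemma}

\begin{proof}
For each $x\in(x_0,x^*)$, take the maximal open vertical segment that starts at $e$ and goes down through the interior of $P$ while staying above $c$.
The union $W$ of these segments is connected, since it contains a strip along $e$.
It is disjoint from $\cut$, and it borders the outer side of the new cut arc just after $x_0$.
Hence $W\subseteq V$.
By Lemma~\ref{lem:basic}(ii), after the cut nothing above $c$ remains in the generic fibers through this part of $e$.
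The roof of $\Lambda$ lies on the carrier of $e$, so these are the fibers of $\Lambda$, and (R2) follows.

Let $S$ be the open strip over $(x_0,x_1)$ between $e$ and the bases of the trapezoids used in the step.
It lies in the interior of $P_1$, and it contains $c$ by items 2 and 3.
By Lemma~\ref{lem:basic}(ii), no ceiling of $P$ meets $S$.
By Lemma~\ref{lem:basic}(i), the set $\partial P\cap S$ therefore consists of graphs of convex functions that do not end in $S$.
Suppose that $c$ first meets such a function $\varphi$ at $x'<x_1$.
Then $\varphi-c$ is convex, negative just before $x'$, and zero at $x'$.
So $\varphi$ stays strictly above $c$, and hence in $S$, until $x_1$.
Thus item 4 finds $x'$ exactly when it exists.

For item 5, we check whether the point lies on the ceiling or floor found just before $x_1$.
If it does not, then $P$ contains a half-disk to the left of it.
By Lemma~\ref{lem:basic}(i), it can then be on $\partial P$ only if it is an endpoint of an edge of $P_1$ or lies on a vertical edge of $P_1$.
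Point location detects this.
\end{proof}

\subsection{Removing the set $V$}\label{sec:remove}

The walk around $V$ does not visit holes that lie inside $V$, and we must delete them too.
We mark the boundary cycle of $V$ that we know, and the cycles of all edges that served as $e$ in a step.
For each old ceiling on a marked cycle, the steps tell us which portions lie directly above a new cut arc.
We sweep the other portions from left to right.
At each wall and at each endpoint of the floor below, we look up the next floor and mark its cycle.
Old floors are treated symmetrically.

This marks all boundary cycles of $V$.
Indeed, a generic vertical segment in $V$ starting near the top of an inner cycle leads up to the outer cycle or to an inner cycle with a higher top.
Such segments therefore connect all the cycles.
Each of them either has one end on a new cut arc, and was seen in a step, or joins two old edges, and is seen in a sweep.

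We then update the records.
Let $e'$ be a ceiling on a new cut arc.
By the choice of $\ee$, only $O(1)$ trapezoids are passed by $e'$ without being crossed by its core.
We remove them from their lists and overwrite the range of $e'$ in their search trees.
The other trapezoids passed by $e'$ now form whole blocks, namely those used in the steps, trimmed by these removals.
If there are any, we give them to $\ttt{Build}$ with the core as roof and discard their search trees.
Finally, we update the cycles of $\partial P$ and the trees of the carriers.

\subsection{Linear bound on the number of steps}

\begin{lemma}\label{lem:count}
The algorithm makes $O(n)$ steps, list operations, and lookups in total.
\end{lemma}

\begin{proof}
A \emph{phase} is a maximal sequence of consecutive steps in one call that lie on the same semicircle and have the same $e$ and $x^*$.
Consider a phase that is not the last of its call on its semicircle.
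Where it ends, either $e$ ends or another ceiling begins between $c$ and $e$.
By Lemma~\ref{lem:step}, this happens at an endpoint of an edge of $V$.
Each endpoint is passed at most once per semicircle, so there are $O(n)$ phases by Lemma~\ref{lem:basic}(iv).

Suppose that $\ttt{Test}(\Lambda,c)$ returns $z$.
By (R2), no later roof is strictly above the entire base of $z$ while passing through $z$.
So $z$ never enters a list again, and $O(n)$ tests return a trapezoid.

There are only $O(1)$ other splits and removals per phase.
Indeed, the right end of $I$ is fixed during a phase, so at most one split is needed there.
Apart from the first step and $O(1)$ steps outside the core or at its ends, the range of $\tau$ starts at $x_0$ and lies in $I$, unless it contains $x^*$.
After the first step, $\tau$ is also the first element of its list, if it has one.
This is because its predecessor along $e$ was used in the previous step, either alone or as the last element of a list.
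Section~\ref{sec:remove} adds $O(1)$ removals per new cut arc.

There are $O(n)$ blocks initially, and each split or removal adds at most two.
The number of steps used for a new ceiling is at most the number of blocks it passes plus the number of its phases.
All but $O(1)$ of these blocks are merged into one by $\ttt{Build}$.
So the total number of steps, and of blocks given to $\ttt{Build}$, is $O(n)$.
Each step has at most one test that returns nothing.

In the sweeps of Section~\ref{sec:remove}, all of $P$ in the swept fibers is removed.
A trapezoid swept from wall to wall is therefore never swept in a later iteration.
Every other lookup in a sweep is charged to a phase or to an edge of $V$.
The floors walked over in item 4 are also charged to edges of $V$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $P_1$ be a curvilinear region bounded by $n$ line segments and circular arcs, with any number of holes.
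Its maximum subset of bounded convex curvature can be computed deterministically in $O(n\log n)$ time and $O(n)$ space.
\end{theorem}

\begin{proof}
We keep the active arcs in one linked list and the other problematic objects in another, and we always pick an active arc if there is one.
Updating these lists takes constant time per object that is created, changed, or deleted.

Rule (d) of Theorem~\ref{thm:AT} requires us to know which new cut arcs are in the same component.
As $V$ is connected, it lies in a single complementary region of each remaining component.
Two new cut arcs are thus in the same component exactly when they are on the same boundary cycle.
We store the cycles in balanced trees with splitting and concatenation, and decide this in $O(\log n)$ time per new cut arc.

The remaining work takes $O(n\log n)$ time by Lemmas~\ref{lem:basic}(iv) and~\ref{lem:count} and Theorem~\ref{thm:ds}.
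Each new cut arc adds $O(1)$ entries to the search trees of the carriers and trapezoids, so the space is $O(n)$.
A final plane sweep groups the surviving cycles into components.
\end{proof}

\section{Lower bound}\label{sec:lower}

We use the following theorem of Ben-Or~\cite{BO}.
An algebraic computation tree, with square roots allowed, that accepts a subset of $\RR^k$ with $N$ connected components has depth $\Omega(\log N-k)$.

\begin{theorem}\label{thm:lower}
In the algebraic computation tree model, writing out the boundary cycles of $\round(P)$ takes $\Omega(n\log n)$ time, even if $P$ is a triangle with triangular holes.
\end{theorem}

\begin{proof}
Let $T$ be the triangle with corners $(0,1)$ and $(\pm10,-9)$.
The algorithm of~\cite{AT} replaces each corner of $T$ by the unit arc tangent to its two sides, so $\round(T)$ lies in $y\le2-\sqrt2<0.6$.

Put $a_j=j/(10k)$ and $\eta=1/(100k)$.
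Given $x=(x_1,\dots,x_{k-1})$, set $x_0=a_0$ and $x_k=a_k$.
Let $P$ be $T$ with $k+1$ triangular holes, where hole $i$ has its \emph{tip} at $(x_i,0)$ and its other corners at $(x_i\pm\eta,0.7)$.
Suppose that $x$ is within $\eta$, in every coordinate, of a permutation of $(a_1,\dots,a_{k-1})$.
Then the holes are disjoint and lie in the interior of $T$.

For two tips that are consecutive on the $x$-axis, take the unit disk through both with its center below the axis.
This disk lies in $T$.
Its part above the axis is a flat cap between the two tips, so it avoids the interiors of the holes.
Hence all these disks lie in one component of $\round(P)$.
The interior of each hole joins its tip to the half-plane $y>0.6$, which is disjoint from $\round(P)\subseteq\round(T)$.
By planarity, the tips appear on the outer cycle of that component in sorted order.
Each tip other than the two extreme ones is a vertex, since two of the disks form an angle greater than $\pi$ there.

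Now run a supposed algorithm on an arbitrary $x\in\RR^{k-1}$.
Reject if it exceeds its time bound or attempts an undefined operation.
Otherwise accept if some output cycle has the vertices $(a_1,0),\dots,(a_{k-1},0)$ in this cyclic order or its reverse.
The check takes time linear in $k$ and the size of the output.

Every permutation of $(a_1,\dots,a_{k-1})$ is accepted.
For any other $x$ within $\eta$ of a permutation, some $(a_j,0)$ lies strictly between two consecutive tips.
It is then an interior point of one of the disks, so $x$ is rejected.
The accepted set thus has at least $(k-1)!$ isolated points.
Since $n=\Theta(k)$, the bound follows.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

Our lower bound uses $\Theta(n)$ holes.
We do not know whether $O(n+h\log h)$ time is possible for regions with $h$ holes, or even whether linear time is possible for simply-connected regions.

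Abrahamsen and Thorup~\cite{AT} also asked whether every planar set has a maximum subset of bounded convex curvature, and they expected that it does.
This fails already for compact sets.
Let $S$ be the union of the circle $\|z\|=2$ and the disjoint annuli
\[
A_j=\{z: 2+4^{-j}\le\|z\|\le2+2\cdot4^{-j}\},\qquad j\ge1 .
\]
Each $A_j$ has bounded convex curvature, so a maximum subset $Q$ of $S$ would contain them all.
A point $z$ of the circle would then lie on $\partial Q$.
So $S$ would contain the intersection of a small neighbourhood of $z$ with a unit disk that has $z$ on its boundary.
This intersection is connected and has interior points, so it lies in a single $A_j$.
But $z$ is in its closure and has positive distance to $A_j$, a contradiction.

\begin{thebibliography}{99}
\bibitem{AT} M.~Abrahamsen and M.~Thorup. How to cut corners and get bounded convex curvature. arXiv:1603.02080, version of March 2022. Preliminary version: Finding the maximum subset with bounded convex curvature, SoCG 2016.
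\bibitem{BBBS} L.~Barba, A.~Beingessner, P.~Bose, and M.~Smid. Computing covers of plane forests. CCCG 2013. arXiv:1311.4860.
\bibitem{BO} M.~Ben-Or. Lower bounds for algebraic computation trees. STOC 1983.
\bibitem{Cha} B.~Chazelle. On the convex layers of a planar set. \emph{IEEE Trans. Inform. Theory} 31, 1985.
\bibitem{CCEO} S.-W.~Cheng, O.~Cheong, H.~Everett, and R.~van Oostrum. Hierarchical decompositions and circular ray shooting in simple polygons. \emph{Discrete Comput. Geom.} 32, 2004.
\bibitem{DHH} E.~Dahlhaus, S.~Har-Peled, and A.~L.~Hu. Covering polygons by min-area convex polygons. arXiv:1912.03429, 2019.
\bibitem{HS} J.~Hershberger and S.~Suri. Applications of a semi-dynamic convex hull algorithm. \emph{BIT} 32, 1992.
\bibitem{IST} M.~Ishaque, B.~Speckmann, and C.~D.~T\'oth. Shooting permanent rays among disjoint polygons in the plane. \emph{SIAM J. Comput.} 41, 2012.
\bibitem{OvL} M.~H.~Overmars and J.~van Leeuwen. Maintenance of configurations in the plane. \emph{J. Comput. System Sci.} 23, 1981.
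\bibitem{ST} N.~Sarnak and R.~E.~Tarjan. Planar point location using persistent search trees. \emph{Commun. ACM} 29, 1986.
\bibitem{Tar} A.~Tarski. \emph{A Decision Method for Elementary Algebra and Geometry}. University of California Press, 1951.
\end{thebibliography}

\end{document}
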